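\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\OK}{\mathcal{O}_{K}}
\newcommand{\fO}{\mathfrak{O}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Minimal Rings of Definition for Weil Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

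\maketitle

\section*{Introduction}

A discriminant form is a finite Abelian group $D$ with a non-degenerate quadratic form $q:D\to\Q/\Z$. It determines the \emph{Weil representation} $\rho_{D}$ of $\Mp_{2}(\Z)$ on $\CC[D]$, given in Equation \eqref{Weildef}. In the natural basis the matrix entries of $\rho_{D}$ generate the cyclotomic field of the level of $D$, and they have denominators. We say that a representation is \emph{defined over} a ring $R$ if in some basis all its matrix entries lie in $R$. Answering a question of Candelori, Zemel constructed bases showing that every $\rho_{D}$ is defined over the ring of algebraic integers (Theorem 4.7 of \cite{Ze}). Here we determine, for every $D$, all the number fields $K\subseteq\CC$ such that $\rho_{D}$ is defined over the ring of integers $\OK$.

The closest earlier results concern forms of odd prime order $p$. Bases over $\Z[\zeta_{p}]$ appear in \cite{Wa} for the even part of $\rho_{D}$, and in \cite{GMW} and \cite{Ze} for the odd part. Put $p^{*}=(-1)^{(p-1)/2}p$. Candelori and Patel \cite{CP} proved that the even part is defined over the integers of $\Q(\sqrt{p^{*}})$, as conjectured by Riese \cite{Ri}, who had obtained the same for the odd part when $p\equiv3\pmod{4}$. Fields of definition are treated in \cite{CMS}, which covers cyclic forms of odd prime power order, and in \cite{Tr} for symplectic groups over finite and local fields.

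\smallskip

To state the answer, let $K_{D}$ be the field generated by the Gauss sums $\sum_{\gamma\in D}e^{2\pi imq(\gamma)}$ with $m\in\Z$. It is a compositum of quadratic fields, which Lemma \ref{KD} reads off from a Jordan decomposition. Write $D_{p}$ for the $p$-part of $D$. We say that $D$ is of \emph{real type} if
\begin{enumerate}[(a)]
\item the field $K_{D}$ is real;
\item for every $p\equiv1\pmod{4}$, the form $D_{p}$ is a sum of hyperbolic planes $xy/p^{k}$;
\item $|D_{2}|$ is a square, and $D_{2}$ is not isomorphic to either of the forms $\frac{x^{2}+xy+y^{2}}{2^{k}}$ and $\frac{x^{2}+3y^{2}}{2^{k+1}}$ on $(\Z/2^{k}\Z)^{2}$ with $k\geq3$.
\end{enumerate}
We call $D$ \emph{exceptional} if $D_{2}$ is isomorphic to one of the two forms $\frac{2x^{2}-y^{2}}{8}$ and $\frac{2x^{2}+3y^{2}}{8}$ on $\Z/2\Z\times\Z/4\Z$. Our main result, Theorem \ref{main}, is that \emph{$\rho_{D}$ is defined over $\OK$ if and only if the following three conditions hold}:
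\begin{enumerate}[(i)]
\item \emph{$K$ contains $K_{D}$.}
\item \emph{$K$ is totally imaginary, or $D$ is of real type.}
\item \emph{If $D$ is exceptional, then $x_{1}^{2}+x_{2}^{2}+x_{3}^{2}=0$ has a solution in $\OK$ whose entries have no common prime ideal divisor of odd norm.}
\end{enumerate}

The first two conditions are equivalent to $\rho_{D}$ being defined over the field $K$ (Theorem \ref{fields}). Thus integrality requires no extension of the field unless $D$ is exceptional. Condition (iii) cannot be dropped: for the discriminant form of the lattice $x^{2}+62y^{2}$, the representation is defined over its character field $\Q(\sqrt{2},\sqrt{-31})$ but not over the integers of that field (Proposition \ref{example}). The theorem also shows that the integers of $K_{D}(i)$ always suffice, so the degree that is needed is bounded in terms of the number of primes dividing $|D|$. It further decides when $\rho_{D}$ is defined over $\Z$. Unlike \cite{Ze} and \cite{CP}, we do not give closed formulae for the basis vectors.

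\smallskip

The proof begins with Galois descent along similitudes of $D$, a symmetry that is also used in \cite{CP} and \cite{Tr}. It turns out that there is never an obstruction at a finite place, so the question over fields is whether $\rho_{D}$ is defined over $\R$. The difficult case is that of 2-groups. For binary 2-groups we use the vectors introduced in \cite{Ze} to show that at most two symplectic constituents occur with odd multiplicity, however large the level is, and we identify them. This makes it possible to follow them through tensor products. The passage from $K$ to $\OK$ is a computation of Steinitz classes. The obstruction that survives is the one for the quaternion group, a phenomenon known from \cite{CRW} and \cite{Se}.

\smallskip

There are five sections. Section \ref{Desc} computes the character field and sets up the descent. Section \ref{Odd} treats odd primes, and Section \ref{Bin} treats binary forms over the prime 2. The fields of definition are found in Section \ref{Fields}, and the rings of definition in Section \ref{Rings}.

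\section{Weil Representations and Similitudes \label{Desc}}

Let $\Gamma=\Mp_{2}(\Z)$, with the usual generators $T$ and $S$ lying over $\big(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\big)$ and $\big(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\big)$. Put $\e(x)=e^{2\pi ix}$ and $\zeta_{n}=\e(1/n)$, and let $\sigma_{a}$ be the automorphism $\zeta_{n}\mapsto\zeta_{n}^{a}$ for $a$ prime to $n$. Let $D$ be a discriminant form of level $N$ with bilinear form $(\cdot,\cdot)$, and set $g_{D}(m)=\sum_{\gamma\in D}\e(mq(\gamma))$. Milgram's formula reads $g_{D}(1)=\e(\sgn D/8)\sqrt{|D|}$, and the Weil representation is given by
\begin{equation}
\rho_{D}(T)\fe_{\gamma}=\e\big(q(\gamma)\big)\fe_{\gamma},\qquad\rho_{D}(S)\fe_{\gamma}=\frac{1}{g_{D}(1)}\sum_{\delta\in D}\e\big(-(\gamma,\delta)\big)\fe_{\delta}. \label{Weildef}
\end{equation}
These matrices have entries in $\Q(\zeta_{N})$, and $\sigma_{a}$ takes them to those of $D(a):=(D,aq)$.

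We use the following standard facts (see \cite{Str} and \cite{Ze}). Orthogonal sums of forms correspond to tensor products. The representation $\rho_{D}$ factors through $\SL_{2}(\Z/N\Z)$ if $\sgn D$ is even, and through a double cover of that group otherwise. The central element $S^{2}$ acts by $\fe_{\gamma}\mapsto\e(-\sgn D/4)\fe_{-\gamma}$. Viewing $\CC[D]$ as a space of functions on $D$, the eigenspaces of $S^{2}$ are thus the subrepresentations $\rho_{D}^{+}$ and $\rho_{D}^{-}$ of even and odd functions. If $H$ is an isotropic subgroup, then the $H$-invariant functions supported on $H^{\perp}$ form a copy of $\rho_{H^{\perp}/H}$.

For odd $p$, the form $D_{p}$ is an orthogonal sum of cyclic forms $\langle b\rangle_{p^{k}}$, with $q(x)=bx^{2}/p^{k}$ and $p\nmid b$. Those with a given $k$ make up a Jordan component. The form $D_{2}$ is an orthogonal sum of forms
\[C_{k}(t):\ \frac{tx^{2}}{2^{k+1}},\qquad U_{k}:\ \frac{xy}{2^{k}},\qquad V_{k}:\ \frac{x^{2}+xy+y^{2}}{2^{k}},\]
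where $k\geq1$, $t$ is odd, and $x,y\in\Z/2^{k}\Z$. Up to isomorphism, $C_{k}(t)$ depends only on $t$ modulo 8, and only on $t$ modulo 4 if $k=1$.

\begin{lem}
The field $K_{D}$ is the compositum of the fields $K_{D_{p}}$. For odd $p$ we have $K_{D_{p}}=\Q$ if all the Jordan components of $D_{p}$ have even rank, and $K_{D_{p}}=\Q(\sqrt{p^{*}})$ otherwise. If the cyclic summands in a decomposition of $D_{2}$ are the $C_{k_{l}}(t_{l})$, then $K_{D_{2}}$ is the subfield of $\Q(\zeta_{8})$ generated by the numbers
\[h_{j}=\prod_{l:\,k_{l}>j}2^{(k_{l}-j)/2}\,\e(t_{l}/8),\]
where $j\geq0$ runs over the integers that are not among the $k_{l}$. \label{KD}
\end{lem}

\begin{proof}
We have $g_{D}(m)=\prod_{p}g_{D_{p}}(m)$. Choosing $m$ divisible by the levels of all the $p$-parts but one gives the first assertion. For a $p$-group, every Gauss sum is Galois conjugate to one with $m=p^{j}$. For $\langle b\rangle_{p^{k}}$ this sum lies in $\Q^{\times}\sqrt{p^{*}}^{\,\max(k-j,0)}$. So the sums are rational if all the ranks are even, and otherwise we take $j=k-1$ for the largest $k$ whose component has odd rank. The sums for $U_{k}$ and $V_{k}$ lie in $\Q^{\times}$. The sum for $C_{k}(t)$ lies in $\Q^{\times}2^{(k-j)/2}\e(t/8)$ if $j<k$, vanishes if $j=k$, and equals $2^{k}$ if $j>k$.
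\end{proof}

A \emph{similitude} with multiplier $a$ is a group automorphism $\phi$ of $D$ with $q\circ\phi=aq$. Suppose that $D=\fO/\mathfrak{a}$, where $\fO$ is a quadratic order over $\Z_{p}$, the ideal $\mathfrak{a}$ is stable under conjugation, and $q$ is a multiple of the norm. Then every unit $u$ of norm $a$ gives the similitude
\begin{equation}
\phi(x)=u\overline{x},\qquad\text{with multiplier }a\text{ and with }\phi^{2}=a. \label{phi}
\end{equation}
For odd $p$, every form $\langle b\rangle_{p^{k}}\oplus\langle b'\rangle_{p^{k}}$ has this shape, with $\fO$ either $\Z_{p}\times\Z_{p}$ or unramified. The same holds for $U_{k}$ and $V_{k}$. In these cases every $a\in\Z_{p}^{\times}$ is a norm. The form $C_{k}(t)\oplus C_{k+d}(s)$ has this shape too, with
\begin{equation}
\fO=\Z_{2}[X]\big/\big(X^{2}+2^{d}t/s\big),\qquad\mathfrak{a}=2^{k}X\fO,\qquad q=s\Nm/2^{k+d+1}. \label{order}
\end{equation}

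We need one of the relations from Chapter 15 of \cite{CS}. If $\gamma$ and $\delta$ are the standard generators of $C_{k}(t)$ and $C_{k+1}(s)$, then the generators $s\gamma-2t\delta$ and $\gamma+\delta$ show that
\begin{equation}
C_{k}(t)\oplus C_{k+1}(s)\cong C_{k}\big(ts(s+2t)\big)\oplus C_{k+1}(s+2t). \label{move}
\end{equation}
This negates both parameters modulo 4.

\begin{lem}
If $\sigma_{a}$ fixes $K_{D}$, then $D$ has a similitude with multiplier $a$. Consequently $K_{D}$ is the character field of $\rho_{D}$. If $D$ is a 2-group and $K_{D}$ is real, then $D$ has a similitude $\phi$ with multiplier $-1$ and $\phi^{2}=-1$, and $D$ is an orthogonal sum of forms of the following three kinds, each of which has such a similitude of the shape \eqref{phi}:
\[\begin{array}{ll}
\text{split:}&U_{k}\ \text{ and }\ C_{k}(t)\oplus C_{k}(-t),\\
\text{inert:}&V_{k}\ \text{ and }\ V_{k}':=C_{k}(1)\oplus C_{k}(3),\\
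\text{ramified:}&E_{k}(t,s):=C_{k}(t)\oplus C_{k+1}(s),\ \text{ with }4\mid t+s.
\end{array}\] \label{simil}
\end{lem}

\begin{proof}
We may assume that $D$ is a $p$-group. Scalars provide all the square multipliers. If $p$ is odd and $a$ is not a square, then all the Jordan ranks are even and Equation \eqref{phi} applies. So let $p=2$ and $a\in\{-1,3,5\}$. Only the cyclic summands need attention, and it suffices to find norms that are congruent to $a$ modulo 8.

Let $a=5$. The equality $\sigma_{5}(h_{j})=h_{j}$ says that the number of indices $l$ with $k_{l}>j$ and $k_{l}\equiv j\pmod{2}$ is even. Hence every maximal progression $k,k+2,\ldots$ of values of the $k_{l}$ that starts at some $k\geq2$ accounts for an even number of summands. After setting aside at most one summand $C_{1}(t)=C_{1}(5t)$, we can therefore group the summands in pairs as in Equation \eqref{order}, with $d=0$ or $d=2$. The element $1+2X$, respectively $1+X$, has norm 5 modulo 8.

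Let $a\in\{-1,3\}$, and attach to $C_{k}(t)$ the sign $\big(\frac{2}{a}\big)^{k}\big(\frac{-1}{t}\big)$, where $\big(\frac{2}{-1}\big)=1$. The equality $\sigma_{a}(h_{j})=h_{j}$ says that the number $r$ of summands with $k_{l}>j$ is even, and that the product of their signs is $(-1)^{r/2}$. The same then holds for the summands belonging to any maximal run of consecutive values of the $k_{l}$.

If the run has at least two values, then repeated use of Equation \eqref{move} changes any even set of signs. So we can order its summands by $k$, make the signs alternate, and pair consecutive summands. If the run has a single value $k$, we split off pairs of opposite signs. We are left with a multiple of four summands, all of one sign. The sum of the generators of three of them spans a form $C_{k}(t_{1}+t_{2}+t_{3})$ of the opposite sign, which we pair with a fourth. Its complement in the three summands satisfies $2^{k}q=0$, and hence is $U_{k}$ or $V_{k}$.

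We are thus reduced to pairs of opposite signs, with $d\leq1$. If $d=0$ then $t/s\equiv3\pmod{4}$, and the norms of $X$ and $2+X$ cover the classes 3 and 7 modulo 8. If $d=1$ then $\Nm(1+X)=1+2t/s\equiv a\pmod{8}$. For $a=-1$ these pairs are those in the list, since $C_{k}(7)\oplus C_{k}(5)\cong V_{k}'(-1)\cong V_{k}'$.

Finally, $g_{D}(m)=\Tr\rho_{D}(T^{m})$ lies in the character field. Conversely, if $\sigma_{a}$ fixes $K_{D}$ then $D(a)\cong D$, so that $\sigma_{a}$ fixes the character.
\end{proof}

The first assertion of Lemma \ref{simil} is closely related to the classification of linking forms by Gauss sums in \cite{KK}. We use similitudes in the following way.

\begin{lem}
Let $L/F$ be a cyclic extension of degree $n$ with $\Q(\zeta_{N})\subseteq L$, let $\sigma$ be a generator of its Galois group that restricts to $\sigma_{a}$, and let $\phi$ be a similitude of $D$ with multiplier $a$. If $\phi^{n}=1$, then $\rho_{D}$ is defined over $F$. If $\phi^{n}=-1$, then $\rho_{D}^{+}$ is defined over $F$, and $\rho_{D}^{-}$ is defined over every extension of $F$ that splits the cyclic algebra $(L/F,\sigma,-1)$. \label{descent}
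\end{lem}

\begin{proof}
Since $g_{D}(a)=g_{D}(1)$, Equation \eqref{Weildef} shows that the semilinear map
\begin{equation}
\Phi\Big(\sum_{\gamma}c_{\gamma}\fe_{\gamma}\Big)=\sum_{\gamma}\sigma(c_{\gamma})\fe_{\phi(\gamma)} \label{Phi}
\end{equation}
on $L[D]$ commutes with $\rho_{D}$. It preserves parity, and Galois descent applies wherever $\Phi^{n}=1$. If $\phi^{n}=-1$, then the odd functions form a module over the cyclic algebra, whose action commutes with $\Gamma$. As a representation over $F$, this module has $n$ times the character of $\rho_{D}^{-}$. Over a splitting field the algebra consists of all $n\times n$ matrices, and the module becomes a sum of $n$ isomorphic representations.
\end{proof}

\begin{cor}
The representation $\rho_{D}$ is defined over the completion $F$ of $K_{D}$ at any finite place that does not divide $N$. \label{unram}
\end{cor}

\begin{proof}
The Frobenius automorphism over $F$ acts on $\zeta_{N}$ as some $\sigma_{a}$ that fixes $K_{D}$. Take $\phi$ from Lemma \ref{simil}, and let $L$ be an unramified extension of $F$ that contains $\zeta_{N}$ and whose degree is divisible by the order of $\phi$.
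\end{proof}

\smallskip

We recall the theory of Schur indices (see \S74 of \cite{CR}). All our representations have finite image. Such a representation is \emph{orthogonal}, or \emph{symplectic}, if it preserves a non-degenerate symmetric, or alternating, bilinear form. Equivalently, it commutes with an antilinear map of square $1$, or $-1$. In particular, being orthogonal means being defined over $\R$. Both properties are invariant under Galois conjugation. A representation with real character is orthogonal exactly when its symplectic irreducible constituents have even multiplicities, and the same holds with the two words interchanged.

Every irreducible character $\chi$ determines a Brauer class $[\chi]$ over $\Q(\chi)$. Suppose that a character $\sum m_{\chi}\chi$ has values in a number field or local field $F$. Then it comes from a representation over $F$ if and only if $m_{\chi}[\chi]$ vanishes over $F(\chi)$ for every $\chi$. The Albert--Brauer--Hasse--Noether theorem thus gives a \emph{local-global principle}: a representation whose character has values in a number field is defined over that field if and only if it is defined over all its completions. At a real place the condition is that the representation be orthogonal.

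\section{Discriminant Forms of Odd Order \label{Odd}}

In this section $p$ is an odd prime and $D$ is a $p$-group.

\begin{prop}
The representation $\rho_{D}$ is defined over every non-archimedean local field containing $K_{D}$. It is defined over $\Q$ if $D$ is a sum of hyperbolic planes, and also if $p\equiv3\pmod{4}$ and $K_{D}=\Q$. \label{oddloc}
\end{prop}

\begin{proof}
Fix $k$, let $r$ be a primitive root modulo $p^{k}$, and put $L=\Q(\zeta_{p^{k}})$ and $F_{0}=\Q(\sqrt{p^{*}})$. For a cyclic form $\langle b\rangle_{p^{k}}$ we apply Lemma \ref{descent} to $L/F_{0}$, with $a=r^{2}$ and $\phi=r$, so that $\phi^{n}=-1$. Both $\rho^{+}$ and $\rho^{-}$ are therefore defined over every field that splits $\mathcal{A}=(L/F_{0},\sigma_{a},-1)$. This algebra is split at the finite places not over $p$, since $L/F_{0}$ is unramified there. If $F_{0}$ is real, then $\mathcal{A}$ has invariant $\frac{1}{2}$ at both real places. In either case reciprocity shows that $\mathcal{A}$ is also split at the single place over $p$. Taking tensor products settles the case $K_{D}=F_{0}$.

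If $K_{D}=\Q$, then we may assume that $D$ is a Jordan component of rank 2. For the hyperbolic plane, the similitude $(x,y)\mapsto(rx,y)$ descends $\rho_{D}$ from $L$ to $\Q$. Otherwise $D=\langle1\rangle_{p^{k}}\oplus\langle b\rangle_{p^{k}}$, where $b=r$ if $p\equiv1\pmod{4}$ and $b=1$ if $p\equiv3\pmod{4}$. Equation \eqref{phi} with $a=r$ gives $\phi^{[L:\Q]}=-1$, so that $\rho_{D}^{+}$ is defined over $\Q$. The odd part has a rational character, and it equals $\tau\oplus\tau'$ with
\[\tau=\rho_{\langle1\rangle}^{+}\otimes\rho_{\langle b\rangle}^{-},\qquad\tau'=\rho_{\langle1\rangle}^{-}\otimes\rho_{\langle b\rangle}^{+}.\]
We have $\tau'\cong\sigma_{r}\tau$. This is clear if $b=r$, while for $b=1$ the two summands are isomorphic and hence have rational characters. By restriction of scalars, $\rho_{D}^{-}$ is defined over every field $F$ for which $F(\sqrt{p^{*}})$ splits $\mathcal{A}$. This includes all non-archimedean local fields of characteristic 0, and it includes $\Q$ when $F_{0}$ is imaginary.
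\end{proof}

\begin{prop}
If $p\equiv1\pmod{4}$ and $\rho_{D}$ is orthogonal, then $D$ is a sum of hyperbolic planes. \label{oddreal}
\end{prop}

\begin{proof}
The sum $g_{D}(1)$ is real, so $-I$ acts on $\rho_{D}^{\pm}$ as $\pm1$. Let $\mathcal{B}$ be an invariant non-degenerate symmetric form on $\rho_{D}^{-}$. Since $-1$ is a square modulo $N$, there is a diagonal $h\in\SL_{2}(\Z/N\Z)$ with $h^{2}=-I$ and $hTh^{-1}=T^{-1}$. The form $\mathcal{B}(f,hf')$ is then alternating, and it is non-degenerate on each eigenspace of $T$. So these eigenspaces have even dimensions.

In the group ring of $\Q/\Z$, write $\sum_{\gamma\in D}[q(\gamma)]=1+2P_{D}$. The coefficients of $P_{D}$ are the dimensions just considered, so $P_{D}\equiv0\pmod{2}$. We also have $P_{D\oplus D'}\equiv P_{D}+P_{D'}\pmod{2}$. For $\langle b\rangle_{p^{k}}$, the terms of maximal order in $P$ are the elements $[bx^{2}/p^{k}]$ with $p\nmid x$, each with coefficient 1. Hence the elements $P$ of the different isomorphism classes of cyclic forms are linearly independent modulo 2. Each class thus occurs an even number of times in a decomposition of $D$, and $\langle b\rangle_{p^{k}}\oplus\langle b\rangle_{p^{k}}$ is hyperbolic.
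\end{proof}

\section{Binary Forms over the Prime 2 \label{Bin}}

Call a discriminant form \emph{self-conjugate} if it is a 2-group and $K_{D}$ is real. Its signature is then divisible by 4, so that $\rho_{D}$ is a representation of some $\SL_{2}(\Z/2^{n}\Z)$ and $-I$ acts on $\rho_{D}^{\pm}$ as $\pm1$. Lemma \ref{simil} and Equation \eqref{Phi}, for the extension $\CC/\R$, show that \emph{$\rho_{D}^{+}$ is orthogonal and $\rho_{D}^{-}$ is symplectic}.

Write $\rho\sim\rho'$ if every irreducible representation with real character has multiplicities of the same parity in $\rho$ and in $\rho'$. A representation with real character satisfies $\rho\sim0$ exactly when it has the form $\tau\oplus\overline{\tau}$. Hence, among representations with real characters, $\sim$ is compatible with tensor products and induction. For self-conjugate $D$, the representation $\rho_{D}$ is orthogonal if and only if $\rho_{D}^{-}\sim0$. Moreover, irreducible summands of odd dimension can be ignored when computing $\rho_{D}^{-}$ up to $\sim$, since they are not symplectic.

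\smallskip

Let $J$ be an isotropic subgroup of any discriminant form $D$. For $v=\binom{\kappa}{\lambda}\in(D/J^{\perp})^{2}$, let $W_{v}$ be the space of functions $f$ that are supported on $\lambda+J^{\perp}$ and satisfy $f(\gamma+\delta)=\e((\delta,\kappa))f(\gamma)$ for $\delta\in J$. These spaces are spanned by the vectors $\mathfrak{a}^{J}$ of \cite{Ze}. Each has dimension $|D|/|J|^{2}$, and
\begin{equation}
\CC[D]=\bigoplus_{v}W_{v},\qquad\rho_{D}(M)W_{v}=W_{Mv}\quad\text{for }M\in\Gamma. \label{Wv}
\end{equation}
For $T$ and $S$ the latter equality follows directly from Equation \eqref{Weildef} (it is also contained in Lemma 1.6 of \cite{Ze}).

Suppose that $D$ is a 2-group of rank 2 whose 2-torsion $D[2]$ is isotropic. Take $J=D[2]$, so that $J^{\perp}=2D$. We denote by $W$ the subrepresentation formed by the six spaces $W_{v}$ for which the entries of $v$ are a basis of $D/2D$. As in \cite{NW}, we analyze it by means of the isometries of $D$.

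\begin{lem}
Let $(D,D')$ be $(V_{k},V_{k-1}')$ with $k\geq2$, or $(V_{k}',V_{k-1})$ with $k\geq3$, or $(E_{k}(t,s),E_{k-1}(s,t))$ with $k\geq3$. Then $\rho_{D}\sim\rho_{D'}\oplus W$. We have $W\sim0$ in the third case, and in the first two cases when $k\geq4$. \label{reduce}
\end{lem}

\begin{proof}
In each case $D[2]$ is isotropic. Let $\phi$ be as in Equation \eqref{phi}, with $a=-1$. It fixes one line $Y$ in $D/2D$ and interchanges the other two. Indeed, for $V_{k}$ it acts on $\F_{4}$ as $x\mapsto ux^{2}$. In the other cases the function $Nq$ modulo 4 is defined on $D/2D$, is negated by $\phi$, and takes the values $1$, $-1$, and an even value on the non-zero classes.

The antilinear map $\Phi$ takes $W_{v}$ to $W_{\phi v}$. So the vectors $v$ whose entries span one of the two interchanged lines contribute a representation of the form $\tau\oplus\overline{\tau}$. Let $H^{\perp}$ be the preimage of $Y$ in $D$. The vectors $v\in Y^{2}$ contribute $\rho_{H^{\perp}/H}$. For $V_{k}$ the three lines are permuted transitively by isometries, and the sublattice $\Z_{2}[\sqrt{-3}]$ of $\Z_{2}[\zeta_{3}]$ gives $H^{\perp}/H\cong V_{k-1}'$. For $V_{k}'$ the group $H^{\perp}$ is the image of $2\Z_{2}[\zeta_{3}]\subseteq\Z_{2}[\sqrt{-3}]$, which gives $V_{k-1}$. For $E_{k}(t,s)$ it is $C_{k}(t)\oplus2C_{k+1}(s)$, which gives $E_{k-1}(s,t)$. The first assertion follows.

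In all cases $D=\fO/2^{k}X\fO$ with $\overline{X}=-X$, where $X=\sqrt{-3}$ for $V_{k}$. Under the assumptions of the second assertion, $x=2^{k-2}X$ satisfies $x^{2}\in8\Z_{2}$. Then $\varrho=\sqrt{1+x^{2}}+x\in\fO$ has norm 1, and $\psi=\varrho^{2}-1=2x\varrho$ induces an isomorphism from $D/2D$ onto $D[2]$. As $\varrho^{2}$ is an isometry and $D[2]$ is isotropic, the non-degenerate pairing $(\gamma,\psi\delta)$ on $D/2D$ is alternating. Hence $(\kappa,\psi\lambda)=\frac{1}{2}$ for every basis $\kappa,\lambda$. For $f$ in the corresponding space $W_{v}$ and $\gamma\in\lambda+2D$ we get
\[f(\varrho^{2}\gamma)=f(\gamma+\psi\lambda)=-f(\gamma).\]
So $W$ is the sum of the eigenspaces of the isometry $\varrho$ for $i$ and $-i$. Conjugation on $\fO$ is an isometry that inverts $\varrho$, and therefore interchanges these eigenspaces. Isometries commute with $\rho_{D}$, so $W$ is a sum of two isomorphic representations.
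\end{proof}

\smallskip

It remains to compute a few small cases. Let $\Delta$, $\Gamma_{0}$, and $\Delta'$ be the preimages in $\Gamma$ of $\Gamma(2)$, $\Gamma_{0}(2)$, and $\Gamma_{0}(4)$. The group $\Delta$ is generated by
\[A_{1}=T^{2},\qquad A_{2}=SA_{1}S^{-1},\qquad A_{3}=TA_{2}T^{-1},\]
whose product $A_{1}A_{2}A_{3}$ lies over $-I$. The group $\Gamma_{0}$ is generated by $T$ and $A_{2}$. We write a character of $\Delta$ as the triple of its values on $A_{1},A_{2},A_{3}$. Conjugation by $\Gamma/\Delta\cong S_{3}$ permutes the three entries, and $T$ interchanges the last two. Let $\mathcal{I}(a,b,c)$ be the representation of $\Gamma$ induced from $(a,b,c)$, and let $\Ind$ without indices denote induction from $\Gamma_{0}$ to $\Gamma$. If characters $\alpha$ and $\beta$ of $\Gamma_{0}$ restrict to $(a,b,b)$ and $(c,d,d)$, then $\Ind\alpha$ is irreducible for $a\neq b$, and Mackey's formula gives
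\begin{equation}
\Ind\alpha\otimes\Ind\beta=\Ind(\alpha\beta)\oplus\mathcal{I}(ad,bc,bd). \label{Mackey}
\end{equation}
Let $\epsilon$ be the sign character of $\Gamma/\Delta$, and let $\epsilon'$ be the quadratic character of $\Gamma_{0}$ with kernel $\Delta'$. Thus $\epsilon(T)=-1$, $\epsilon'(T)=1$, and $\epsilon'(A_{2})=-1$. Given an odd integer $s$, we put $z=\e(s/8)$.

\begin{lem}
There are characters $\mu_{t}$ of $\Gamma$, and $\alpha_{t}$ and $\beta_{s}^{\pm}$ of $\Gamma_{0}$, such that
\begin{gather*}
\rho_{C_{2}(t)}^{-}=\mu_{t},\qquad\rho_{C_{2}(t)}^{+}=\Ind\alpha_{t},\\
\rho_{C_{3}(s)}^{-}=\Ind\beta_{s}^{-},\qquad\rho_{C_{3}(s)}^{+}=\rho_{C_{1}(s)}\oplus\Ind\beta_{s}^{+}.
\end{gather*}
Their restrictions to $\Delta$ are $(i^{t},i^{t},i^{t})$, $(i^{t},1,1)$, and $(\pm1,z,z)$ respectively, and $\mu_{t}(T)=\alpha_{t}(T)=\e(t/8)$. In particular $\rho_{C_{2}(t+4)}\cong\rho_{C_{2}(t)}\otimes\epsilon$. \label{small}
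\end{lem}

\begin{proof}
For $C_{2}(t)$ the odd part is spanned by $\fe_{1}-\fe_{3}$. The even part is the sum of the lines through $\fe_{1}+\fe_{3}$, $\fe_{0}-\fe_{2}$, and $\fe_{0}+\fe_{2}$. The element $S$ interchanges the first two lines and fixes the third. The element $T$ acts on the first by $\e(t/8)$ and interchanges the other two, on which $T^{2}$ is trivial. So $\alpha_{t}$ is given by the first line.

For $C_{3}(s)$ use Equation \eqref{Wv} with $J=\{0,4\}$. The space $W_{0}$ is $\rho_{C_{1}(s)}$, and the other three spaces are permuted transitively. The one with $v=\binom{1}{0}$ has stabilizer $\Gamma_{0}$. It is spanned by the even vector $\fe_{0}-\fe_{4}$ and the odd vector $\fe_{2}-\fe_{6}$, on which $T^{2}$ acts by $1$ and $-1$. These define $\beta_{s}^{\pm}$. The remaining two spaces are supported on odd residues, where $T^{2}$ acts by $z$.
\end{proof}

Let $\xi$ be the 2-dimensional representation of $\Gamma(2)$, and hence of $\Delta$, that sends $A_{1},A_{2},A_{3}$ to the elements $\mathbf{i},\mathbf{j},\mathbf{k}$ of the quaternion group $Q_{8}$. It exists because $\Gamma(2)$ is the product of $\{\pm I\}$ with the free group on $A_{1}$ and $A_{2}$. It is isomorphic to its twists by the four characters $(\pm1,\pm1,\pm1)$ with product 1. Define also
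\[\eta_{s}=\rho_{E_{1}(-s,s)}^{-}=\rho_{C_{1}(-s)}\otimes\mu_{s},\qquad\pi_{s}=\Ind_{\Delta}^{\Gamma_{0}}(-1,z,z^{-1}),\qquad\theta_{s}=\Ind\pi_{s}.\]

The eigenvalues of $\eta_{s}(T)$ are $z^{\pm1}$. So $A_{1}^{2}$, $A_{2}^{2}$, $A_{3}^{2}$, and $A_{1}A_{2}A_{3}$ all act as $-1$, which means that $\eta_{s}|_{\Delta}\cong\xi$. The representation $\pi_{s}$ sends $T$ to $\big(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\big)$ and $A_{2}$ to $\operatorname{diag}(z,z^{-1})$. Its image is a generalized quaternion group of order 16, and $\xi':=\pi_{1}|_{\Delta'}$ has image $Q_{8}$. The representation $\theta_{s}=\mathcal{I}(-1,z,z^{-1})$ is irreducible, as the three entries are distinct. Thus $\eta_{s}$ and $\theta_{s}$ are irreducible and symplectic, and their values on $T$ and $T^{2}$ respectively show that their characters are irrational. From $\eta_{5}=\eta_{1}\otimes\epsilon$ and $\pi_{5}\cong\pi_{1}\otimes\epsilon'$ we obtain
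\begin{equation}
\Ind_{\Delta}^{\Gamma}\xi=\eta_{1}\otimes\CC[S_{3}]\sim\eta_{1}\oplus\eta_{5},\qquad\Ind_{\Delta'}^{\Gamma}\xi'=\theta_{1}\oplus\theta_{5}. \label{induced}
\end{equation}

\begin{prop}
The representation $\rho_{D}$ is orthogonal if $D$ is split, or inert with $k\leq2$. If $D$ is inert with $k\geq3$, then $\rho_{D}^{-}\sim\eta_{1}\oplus\eta_{5}$ or $\rho_{D}^{-}\sim\theta_{1}\oplus\theta_{5}$. If $D$ is ramified with $k\geq2$, then for some $t$ and $s$ we have $\rho_{D}\sim\rho_{E_{2}(t,s)}$ and $\rho_{D}^{-}\sim\eta_{t}\oplus\theta_{s}$. \label{binary}
\end{prop}

\begin{proof}
A split form has a similitude with multiplier $-1$ and square 1, so Lemma \ref{descent} applies to $\CC/\R$. For $V_{1}$ and $V_{1}'$ the odd part vanishes. For $V_{2}'$ it is a sum of two irreducible representations of dimension 3, by Lemma \ref{small}. For $V_{2}$ the spaces $W_{v}$ are lines and $T^{4}$ acts trivially. So $W$ is induced from a character of $\Delta$ with values $\pm1$, and $\rho_{V_{2}}$ is orthogonal by Lemma \ref{reduce}. By that lemma it remains to compute $W^{-}$ for $V_{3}$ and $V_{3}'$, and $\rho_{D}^{-}$ for $E_{2}(t,s)$.

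For $V_{3}$, the functions in $W$ are supported where $8q$ is odd. Hence $T^{4}$ and its conjugates act on $W$ as $-1$. Each $W_{v}\subseteq W$ is a sum of four lines, indexed by the cosets of $D[2]$ in $\lambda+2D$, and $\gamma\mapsto-\gamma$ fixes none of these cosets. So $W_{v}^{-}$ has dimension 2, and the $A_{l}$ satisfy the quaternion relations on it. This gives $W_{v}^{-}\cong\xi$ and $W^{-}=\Ind_{\Delta}^{\Gamma}\xi\sim\eta_{1}\oplus\eta_{5}$.

For $V_{3}'$, the spaces $W_{v}$ are the tensor products of the corresponding spaces for $C_{3}(1)$ and $C_{3}(3)$. Those in $W$ are the products whose two indices are non-zero and distinct. Thus $W^{-}$ consists of the second summands in Equation \eqref{Mackey} for the pairs $\beta_{1}^{\pm},\beta_{3}^{\mp}$. These are $\mathcal{I}(\pm\zeta_{8}^{3},\mp\zeta_{8},-1)$, that is, $\theta_{5}$ and $\theta_{1}$.

For $E_{2}(t,s)$ we have $i^{t}=z^{-2}$. Lemma \ref{small} and Equation \eqref{Mackey} give
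\[\rho_{D}^{-}=\big(\mu_{t}\otimes\rho_{C_{1}(s)}\big)\oplus\Ind(\mu_{t}\beta_{s}^{+})\oplus\Ind(\alpha_{t}\beta_{s}^{-})\oplus\mathcal{I}(z^{-1},-1,z).\]
The outer summands are $\eta_{t}$ and $\theta_{s}$. The middle ones are irreducible of dimension 3, since the inducing characters restrict to $(z^{-2},z^{-1},z^{-1})$ and $(z^{2},z,z)$.
\end{proof}

\section{Fields of Definition \label{Fields}}

We first show that the symplectic constituents of an inert form cancel in tensor products. The reduction to dihedral groups in the next proof follows Roquette's method \cite{Ro}.

\begin{lem}
Let $\tau$ be an orthogonal representation of $\SL_{2}(\Z/2^{n}\Z)$ that has even dimension and is trivial on $-I$. Then $\rho_{D}^{-}\otimes\tau\sim0$ for every split or inert form $D$. \label{kill}
\end{lem}

\begin{proof}
By Proposition \ref{binary}, Equation \eqref{induced}, and the projection formula, it suffices to prove that $\xi\otimes\tau\sim0$ on $\Gamma(2)$ and that $\xi'\otimes\tau\sim0$ on $\Gamma_{0}(4)$. Conjugation by $\operatorname{diag}(1,2)$ identifies these two groups. It turns $\xi'$ into a representation of $\Gamma(2)$ with image $Q_{8}$ in which $-I$ acts as $-1$, and such a representation is isomorphic to $\xi$. So it is enough to prove that $\xi\otimes\tau\sim0$ for every even-dimensional orthogonal representation $\tau$ of the 2-group $\Gamma(2)/\{\pm I\}\Gamma(2^{n+1})$.

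Up to $\sim$, such a $\tau$ is a sum of an even number of characters with values $\pm1$ and of orthogonal irreducible representations of larger dimension. Each of the characters contributes a copy of $\xi$. We may thus assume that $\tau$ is irreducible of dimension larger than 1. Let $G$ be its image, whose center is cyclic.

Suppose that $G$ has a normal subgroup isomorphic to $(\Z/2\Z)^{2}$. The two eigenspaces of a non-central element of that subgroup are orthogonal representations of a subgroup of index 2, and they are interchanged by $G$. Hence $\tau$ is induced from an orthogonal representation $\tau_{0}$ of a subgroup $\Delta_{0}$ of index 2 in $\Gamma(2)$ that contains $-I$. The group $\xi(\Delta_{0})$ is cyclic of order 4, so that $\xi|_{\Delta_{0}}\sim0$. Therefore $\xi\otimes\tau$, which is induced from $\xi\otimes\tau_{0}$, satisfies $\xi\otimes\tau\sim0$.

A 2-group with no such normal subgroup is cyclic, generalized quaternion, semidihedral, or dihedral of order at least 16 (Theorem 5.4.10 of \cite{Go}). Among these, only the dihedral groups have faithful orthogonal irreducible representations of dimension larger than 1. We show that they do not occur. The images of $A_{1},A_{2},A_{3}$ generate $G$ and have product 1, so two of them would be reflections. After conjugating $\tau$ by an element of $\Gamma$, we may assume that these are the images of $A_{1}$ and $A_{2}$. A diagonal matrix modulo $2^{n+1}$ conjugates $A_{1}$ and $A_{2}$ to odd powers of themselves, so its image is central in $G$. Every element of $\Gamma(2)/\Gamma(2^{n+1})$ can be written as $A_{2}^{x}hA_{1}^{y}$ with $h$ diagonal. The center of $G$ thus has index at most 4, which is false for a dihedral group of order at least 16.
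\end{proof}

Next we use a subgroup of order 12 of $\SL_{2}(\Z_{2})$. Identify $\Z_{2}^{2}$ with the ring $\Z_{2}[ST]\cong\Z_{2}[\zeta_{3}]$, and choose a unit $u$ of norm $-1$ in it. The map $x\mapsto u\overline{x}$ has determinant 1 and square $-I$, and it inverts $ST$. Together with $ST$ it generates a dicyclic group $G_{12}$. This group has two irreducible representations of dimension 2, a symplectic one $\tau_{-}$ and an orthogonal one $\tau_{+}$.

\begin{lem}
Let $D$ be self-conjugate and non-trivial. Then $\tau_{+}$ has odd multiplicity in $\rho_{D}$ if $|D|$ is a square, and $\tau_{-}$ has odd multiplicity otherwise. In the latter case $(ST)^{2}$ has trace 0 on $\rho_{D}^{+}$. \label{twelve}
\end{lem}

\begin{proof}
Equation \eqref{Weildef} gives $\Tr\rho_{D}(ST^{m})=g_{D}(m-2)/g_{D}(1)$, and we have $g_{D}(1)=\pm\sqrt{|D|}$. So $ST$ has trace 1. The matrix $(ST)^{2}=T^{-1}S$ has trace $c=\sigma_{-3}(\sqrt{|D|})/\sqrt{|D|}$, which is 1 if $|D|$ is a square and $-1$ otherwise. On the elements of orders $1,2,6,3$, the character of $\rho_{D}$ thus takes the values $|D|,|D[2]|,1,c$. That of $\tau_{\pm}$ takes the values $2,\pm2,\mp1,-1$ there, and it vanishes on the elements of order 4. The multiplicities of $\tau_{+}$ and $\tau_{-}$ are therefore
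\[\tfrac{1}{6}\big(|D|+|D[2]|-1-c\big)\qquad\text{and}\qquad\tfrac{1}{6}\big(|D|-|D[2]|+1-c\big).\]
Both $|D|$ and $|D[2]|$ are divisible by 4 by Lemma \ref{simil}, which gives the parities. The trace of $(ST)^{2}$ on $\rho_{D}^{+}$ is $(c+1)/2$.
\end{proof}

\begin{prop}
If $D$ is a 2-group, then $\rho_{D}$ is orthogonal if and only if $D$ is of real type. \label{tworeal}
\end{prop}

\begin{proof}
Necessity follows from Lemma \ref{twelve} and Proposition \ref{binary}. For the converse, call a self-conjugate form \emph{good} if it satisfies the conclusion of Lemma \ref{kill} for every $\tau$ as there. Split forms, inert forms, and forms with orthogonal Weil representation are good. If $D'$ and $D''$ are good and non-trivial, then
\[\rho_{D'\oplus D''}^{-}=\big(\rho_{D'}^{-}\otimes\rho_{D''}^{+}\big)\oplus\big(\rho_{D'}^{+}\otimes\rho_{D''}^{-}\big)\sim0,\]
because $\dim\rho_{D'}^{+}=(|D'|+|D'[2]|)/2$ is even, and likewise for $D''$. By induction, any sum of two or more non-trivial good forms has an orthogonal Weil representation. A form of real type has an even number of ramified summands in Lemma \ref{simil}, and the case of a single summand is covered by Proposition \ref{binary}. So it suffices to prove that $\rho_{D}$ is orthogonal when $D$ is a sum of two ramified forms. By Proposition \ref{binary} we may assume that both have $k\leq2$.

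Suppose that $D=E_{k}(t,s)\oplus E_{k}(t',s')$. By Equation \eqref{move} we may assume that $t'\equiv-t$ and $s'\equiv-s$ modulo 4. Then each of $C_{k}(t)\oplus C_{k}(t')$ and $C_{k+1}(s)\oplus C_{k+1}(s')$ is split or inert, and the previous paragraph applies.

Suppose that $D=E_{1}(t',s')\oplus E_{2}(t,s)$. By Equation \eqref{move} we may assume that $s'\equiv t$, and hence $t'\equiv s$, modulo 4. Adding 4 to $s'$ only twists $\rho_{D}$ by $\epsilon$, so we may take
\[D=C_{1}(s)\oplus C_{2}(t)\oplus C_{2}(t)\oplus C_{3}(s).\]
Put $\omega=\rho_{C_{1}(s)}=\eta_{t}\otimes\mu_{t}^{-1}$. The restriction of $\rho_{C_{2}(t)}$ to $\Gamma_{0}$ is $\mu_{t}\oplus\alpha_{t}\oplus\nu$, where $\nu=\Ind_{\Delta}^{\Gamma_{0}}(1,i^{t},1)$. The mixed terms in its tensor square occur twice each. Discarding them, we obtain
\[\rho_{D}^{-}\sim\Ind\Big(\omega\otimes\beta_{s}^{-}\otimes\big(\mu_{t}^{2}\oplus\alpha_{t}^{2}\oplus(\nu\otimes\nu)\big)\Big).\]
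On $\Gamma_{0}$ we have $\mu_{t}^{2}=\alpha_{t}^{2}\epsilon'$. We also have $\omega\otimes\epsilon'\cong\omega$ there, since $\omega(A_{1})$ commutes with $\omega(T)$ and anticommutes with $\omega(A_{2})$. The first two terms are therefore isomorphic, and can be discarded as well.

As $i^{t}=z^{-2}$, the representation $\nu\otimes\nu$ is induced from $(1,z^{4},1)\oplus(1,z^{-2},z^{-2})$, and $\omega\otimes\beta_{s}^{-}$ restricts to $\xi\otimes(z^{6},z^{3},z^{3})$ on $\Delta$. Hence
\[\rho_{D}^{-}\sim\Ind_{\Delta}^{\Gamma}\big(\xi\otimes(z^{6},z^{7},z^{3})\big)\oplus\Ind_{\Delta}^{\Gamma}\big(\xi\otimes(z^{6},z,z)\big).\]
The product of these two characters is $(-1,1,-1)$, and twisting by it preserves $\xi$. So the two summands are complex conjugates, and $\rho_{D}^{-}\sim0$.
\end{proof}

The real place now determines what happens at the place over 2.

\begin{prop}
If $D$ is a 2-group, then $\rho_{D}$ is defined over every non-archimedean completion of $K_{D}$. \label{twoloc}
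\end{prop}

\begin{proof}
Let $\chi$ be an irreducible constituent of multiplicity $m$, and put $F=K_{D}(\chi)$. This field lies in some $\Q(\zeta_{3\cdot2^{n}})$. So its degree is a power of 2, and it has a single place over 2. By Corollary \ref{unram}, the class $m[\chi]$ over $F$ vanishes at all the other finite places. By reciprocity it suffices to show that its real invariants add up to 0.

These invariants vanish unless $F$ is real, $\chi$ is symplectic, and $m$ is odd. In that case their sum is $[F:\Q]/2$ modulo 1, so we only have to exclude $F=\Q$. If $F=\Q$, then $|D|=g_{D}(1)^{2}$ is a square while $\rho_{D}$ is not orthogonal. By Propositions \ref{tworeal} and \ref{binary}, the form $D$ is inert and $\chi$ belongs to one of $\eta_{1},\eta_{5},\theta_{1},\theta_{5}$. But these have irrational characters.
\end{proof}

\begin{thm}
Let $D$ be any discriminant form. Then $\rho_{D}$ is defined over $\R$ if and only if $D$ is of real type. It is defined over a number field $K$ if and only if $K_{D}\subseteq K$ and either $K$ is totally imaginary or $D$ is of real type. \label{fields}
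\end{thm}

\begin{proof}
If $D$ is of real type, then every $\rho_{D_{p}}$ is orthogonal by Lemma \ref{KD} and Propositions \ref{oddloc} and \ref{tworeal}. Conversely, let $\rho_{D}$ be orthogonal. Then all the $K_{D_{p}}$ are real, and $\rho_{D}$ is the outer tensor product of the representations $\rho_{D_{p}}$ of the groups $\SL_{2}(\Z_{p})$. Its restriction to $\SL_{2}(\Z_{2})$ is an odd multiple of $\rho_{D_{2}}$. So $\rho_{D_{2}}$ is orthogonal, and $D_{2}$ is of real type. By Lemma \ref{twelve}, some orthogonal irreducible representation $\tau$ of $G_{12}$ has odd multiplicity in $\rho_{D_{2}}$ (the trivial one if $D_{2}$ is trivial). For odd $p$, the space $\operatorname{Hom}_{G_{12}}(\tau,\rho_{D})$ is then an orthogonal representation of $\SL_{2}(\Z_{p})$, and it is an odd multiple of $\rho_{D_{p}}$. Hence $\rho_{D_{p}}$ is orthogonal, and Proposition \ref{oddreal} shows that $D$ is of real type.

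Any field of definition contains $K_{D}$. If $K_{D}\subseteq K$, then Propositions \ref{oddloc} and \ref{twoloc} show that $\rho_{D}$ is defined over every non-archimedean completion of $K$. The local-global principle gives the second assertion.
\end{proof}

\section{Rings of Definition \label{Rings}}

Every representation of a finite group over a number field $K$ contains an invariant $\OK$-lattice $\Lambda$. Its Steinitz class $\St(\Lambda)$ is the ideal class of its top exterior power, and $\Lambda$ is free exactly when this class is trivial (see \S4 of \cite{CR}). Steinitz classes multiply in direct sums. If $\Lambda$ and $\Lambda'$ have ranks $n$ and $n'$ and $\mathfrak{b}$ is a fractional ideal, then
\begin{equation}
\St(\mathfrak{b}\Lambda)=[\mathfrak{b}]^{n}\St(\Lambda),\qquad\St(\Lambda\otimes\Lambda')=\St(\Lambda)^{n'}\St(\Lambda')^{n}. \label{Steinitz}
\end{equation}
Passing to a sublattice multiplies the class by $\prod_{\mathfrak{p}}[\mathfrak{p}]^{l_{\mathfrak{p}}}$, where $l_{\mathfrak{p}}$ is the length of the quotient at $\mathfrak{p}$. By Equation \eqref{Steinitz}, a sum of two representations over $K$ of coprime dimensions is defined over $\OK$.

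Put $R=\OK[\frac{1}{2}]$, and let $\mathcal{C}_{K}$ be the class group of $R$ modulo squares. It is the quotient of the class group of $K$ by the squares and the classes of the primes over 2. The next lemma describes, in the form that we need, the obstruction for $Q_{8}$ that is studied in \cite{Se}.

\begin{lem}
Suppose that $Q_{8}$ embeds in $\GL_{2}(K)$. Then all $Q_{8}$-invariant lattices in $K^{2}$ have the same Steinitz class $\mathfrak{s}_{K}$ in $\mathcal{C}_{K}$, independently of the embedding. This class is trivial if and only if $x_{1}^{2}+x_{2}^{2}+x_{3}^{2}=0$ has a solution in $\OK$ whose entries have no common prime ideal divisor of odd norm. \label{quat}
\end{lem}

\begin{proof}
Let $\Lambda$ be an invariant $R$-lattice. The $R$-order with basis $1,\mathbf{i},\mathbf{j},\mathbf{k}$ has unit discriminant, so it equals $\operatorname{End}_{R}\Lambda$. The non-zero solutions of the equation in $K$ correspond to the non-zero nilpotent matrices $M=x_{1}\mathbf{i}+x_{2}\mathbf{j}+x_{3}\mathbf{k}$. Let $\mathfrak{x}$ be the fractional $R$-ideal generated by the entries of a solution, and put $\Lambda_{1}=\Lambda\cap\ker M$. Then
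\[\mathfrak{x}^{-1}M=KM\cap\operatorname{End}_{R}\Lambda=\operatorname{Hom}_{R}(\Lambda/\Lambda_{1},\Lambda_{1}),\]
so that $[\mathfrak{x}]=\St(\Lambda)[\Lambda_{1}]^{-2}$. Every direct summand of rank 1 arises as such a $\Lambda_{1}$, and these summands represent all ideal classes. Hence the classes $[\mathfrak{x}]$ fill up the coset of $\St(\Lambda)$ modulo squares. This coset is thus independent of the choices, and it is trivial exactly when some solution has $\mathfrak{x}=R$. Multiplication by a power of 2 moves such a solution into $\OK$.
\end{proof}

For a ramified form $D$ we have $K_{D}=\Q(\sqrt{2})$, and $D$ is not of real type. The quaternion algebra $(-1,-1)$ over $\Q(\sqrt{2})$ is split at all finite places. So $\mathfrak{s}_{K}$ is defined for every totally imaginary field $K$ containing $\sqrt{2}$.

\begin{prop}
Let $D=E_{k}(t,s)$, and let $K$ be totally imaginary with $\sqrt{2}\in K$. If $k\geq2$ or $\mathfrak{s}_{K}$ is trivial, then $\rho_{D}$ is defined over $\OK$. If $k=1$ and $m$ is odd, then every invariant lattice in $\rho_{D}^{\oplus m}$ has class $\mathfrak{s}_{K}$ in $\mathcal{C}_{K}$. \label{ramified}
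\end{prop}

\begin{proof}
We can write $\rho_{D}=\eta\oplus\rho'$ if $k=1$, and by Proposition \ref{binary} we can write $\rho_{D}=\eta\oplus\theta\oplus\rho'$ if $k\geq2$. Here $\eta$ is one of the $\eta_{s}$, the representation $\theta=\Ind\pi$ is one of the $\theta_{s}$, and $\rho'$ is orthogonal and contains $\rho_{D}^{+}$. The representations $\rho_{D}$ and $\eta$ are defined over $K$ and over the non-archimedean completions of $\Q(\sqrt{2})$, by Theorem \ref{fields} and Proposition \ref{twoloc}. So is $\pi$, whose image lies in the algebra $(-1,-1)$ over $\Q(\sqrt{2})$. By the local-global principle $\rho'$ is defined over $\Q(\sqrt{2})$, and hence over the principal ideal domain $\Z[\sqrt{2}]$.

The images of $\eta$ and $\pi$ contain $Q_{8}$. So their invariant lattices have class $\mathfrak{s}_{K}$, and an induced lattice in $\theta$ has class $\mathfrak{s}_{K}^{3}=\mathfrak{s}_{K}$. We obtain an invariant lattice $\Lambda_{\eta}\oplus\Lambda'$ in $\rho_{D}$, with $\Lambda_{\eta}$ in $\eta$ and $\Lambda'$ in its complement, whose class in $\mathcal{C}_{K}$ is $\mathfrak{s}_{K}$ for $k=1$ and trivial for $k\geq2$.

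Suppose that this class is trivial, and let $\mathfrak{p}$ lie over 2. The image of $\Delta$ is a normal 2-subgroup, so the composition factors of $\Lambda'/\mathfrak{p}\Lambda'$ are simple modules for $S_{3}$. Such a module is either trivial, or it has dimension 2 and the elements of order 3 have no fixed vector in it. By Lemma \ref{twelve}, the element $(ST)^{2}$ of order 3 has the eigenvalue 1 on $\rho_{D}^{+}$. So there is a composition factor of dimension 1, and some invariant lattice between $\mathfrak{p}\Lambda'$ and $\Lambda'$ has odd colength. Making this replacement for a suitable set of primes over 2, we can arrange that $\St(\Lambda_{\eta}\oplus\Lambda')$ is a square in the class group of $K$. Multiplying $\Lambda_{\eta}$, which has rank 2, by an ideal then gives a free lattice.

Finally let $k=1$. The sum of $m$ copies of our lattice has class $\mathfrak{s}_{K}^{m}=\mathfrak{s}_{K}$. By Lemma \ref{small}, the restriction of $\rho_{D}$ to $\Delta$ is a sum of twists of $\xi$. As $\Delta$ acts through a 2-group, these remain absolutely irreducible in odd characteristic. So at a prime of odd norm, all the composition factors of the reduction of $\rho_{D}^{\oplus m}$ have even dimension. The quotient of two nested invariant lattices therefore has even length at every such prime, and the two lattices have the same class in $\mathcal{C}_{K}$. Any two lattices become nested after one of them is multiplied by an integer.
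\end{proof}

We are now in a position to determine the rings of definition.

\begin{thm}
Let $D$ be a discriminant form and $K$ a number field. Then $\CC[D]$ has a basis in which all the matrices of $\rho_{D}$ have entries in $\OK$ if and only if the following conditions hold:
\begin{enumerate}[(i)]
\item $K$ contains $K_{D}$.
\item $K$ is totally imaginary, or $D$ is of real type.
\item If $D$ is exceptional, then $x_{1}^{2}+x_{2}^{2}+x_{3}^{2}=0$ has a solution in $\OK$ whose entries have no common prime ideal divisor of odd norm.
\end{enumerate} \label{main}
\end{thm}

\begin{proof}
By Equation \eqref{move}, the form $D$ is exceptional exactly when $D_{2}$ is one of the $E_{1}(t,s)$. Conditions (i) and (ii) are necessary by Theorem \ref{fields}. If $D$ is exceptional, then $\rho_{D}$ is a representation of $\SL_{2}(\Z/N\Z)$, and its restriction to the factor $\SL_{2}(\Z/8\Z)$ is an odd multiple of $\rho_{D_{2}}$. So (iii) is necessary by Proposition \ref{ramified} and Lemma \ref{quat}.

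The three conditions pass to the $p$-parts, and a tensor product of free lattices is free. For sufficiency we may thus assume that $D$ is a $p$-group. By Theorem \ref{fields}, $\rho_{D}$ is defined over $K$. If $p$ is odd, then $\rho_{D}^{+}$ and $\rho_{D}^{-}$ are the eigenspaces of the involution $\rho_{D}(S^{2})$, so they are defined over $K$ as well. Their dimensions $(|D|\pm1)/2$ are coprime, and we are done.

Let $p=2$. If $K_{D}$ is imaginary, then $\rho_{D}$ is defined over $K_{D}$ itself, and every subfield of $\Q(\zeta_{8})$ has class number 1. So let $D$ be self-conjugate.

Suppose that $|D|$ is a square, and let $H$ be a maximal isotropic subgroup. Then $H^{\perp}/H$ is anisotropic, its order is a square, and its signature is divisible by 4. By the list of anisotropic 2-groups (recalled in the proof of Proposition 4.6 of \cite{Ze}), it is trivial or isomorphic to $V_{1}$. In $\rho_{V_{1}}$, the group $\Gamma$ acts by $\epsilon$ on the functions of sum zero that vanish at 0. In both cases $\rho_{D}$ has a summand of dimension 1 that is defined over $\Q$, and so $\rho_{D}$ is defined over $\OK$.

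Suppose that $|D|$ is not a square. Then $K$ is totally imaginary and contains $\sqrt{2}$. By Lemma \ref{simil} we have $D=E\oplus D'$, with $E$ ramified and $D'$ self-conjugate of square order. If $D'$ is trivial, then Proposition \ref{ramified} and Lemma \ref{quat} apply. Otherwise $\rho_{E}$ and $\rho_{D'}$ are both defined over $K$ and have even dimensions, and they have summands over $K$ of dimensions 2 and 1 respectively. Choose invariant lattices that are compatible with these decompositions. By Equation \eqref{Steinitz}, the Steinitz class of their tensor product is a square. This product is the direct sum of an invariant lattice of rank 2 and an invariant complement, and multiplying the former by a suitable ideal makes the sum free.
\end{proof}

\begin{cor}
Let $D$ be any discriminant form.
\begin{enumerate}[(1)]
\item $\rho_{D}$ is defined over the integers of $K_{D}(i)$, and over those of $K_{D}(\sqrt{-3})$.
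\item If $\sgn D$ is odd, then $\rho_{D}$ is defined over the integers of $K_{D}$.
\item If $\rho_{D}$ is defined over $\R$, then it is defined over $\Z[\sqrt{2}]$.
\item $\rho_{D}$ is defined over $\Z$ if and only if $D$ is of real type and $K_{D_{2}}=\Q$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), the solutions $(1,i,0)$ and $(1,\zeta_{3},\zeta_{3}^{2})$ verify condition (iii). If $\sgn D$ is odd then $g_{D}(1)^{2}=\pm i|D|$, so that $i\in K_{D}$ and (2) follows. A form of real type is not exceptional, and Lemma \ref{KD} shows that it satisfies $K_{D}=K_{D_{2}}\subseteq\Q(\sqrt{2})$. This gives (3) and (4).
\end{proof}

We end by showing that condition (iii) does not follow from the other two, even for the smallest possible field.

\begin{prop}
Let $D$ be the discriminant form of the lattice $\Z^{2}$ with the quadratic form $x^{2}+62y^{2}$. Then $\rho_{D}$ is defined over $K=K_{D}=\Q(\sqrt{2},\sqrt{-31})$, but not over $\OK$. \label{example}
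\end{prop}

\begin{proof}
The group $D$ is $\Z/2\Z\times\Z/124\Z$, with $q=\frac{x^{2}}{4}+\frac{y^{2}}{248}$. It is the sum of $E_{1}(1,-1)$ and a cyclic form of order 31. Lemma \ref{KD} gives $K_{D}$, and Theorem \ref{fields} gives the first assertion. It remains to show that $\mathfrak{s}_{K}$ is not trivial.

The elements $w=1+4\sqrt{2}$ and $1-4\sqrt{2}$ are coprime, and their product $-31$ is a square in $K$. Moreover $w$ is a square in $\Q_{2}(\sqrt{2})$. So $K(\sqrt{w})/K$ is unramified, the primes over 2 split in it, and its Artin symbol defines a character of $\mathcal{C}_{K}$. Now
\[\big(5\sqrt{2}+\sqrt{-31}\big)^{2}+\big(5-\sqrt{2}\sqrt{-31}\big)^{2}+\big(3\sqrt{2}\big)^{2}=0.\]
In $K$ the prime 3 is the product of the two primes $(3,\sqrt{-31}\mp\sqrt{2})$, each with residue field $\F_{9}$. The three entries of this solution generate in $R$ the prime $\mathfrak{P}=(3,\sqrt{-31}-\sqrt{2})$, which therefore represents $\mathfrak{s}_{K}$ by the proof of Lemma \ref{quat}. The norm of $w$ from $\F_{9}$ to $\F_{3}$ is $-1$, so $w$ is not a square modulo $\mathfrak{P}$. Our character thus takes the value $-1$ on $\mathfrak{s}_{K}$.
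\end{proof}

\begin{thebibliography}{GMW}

\bibitem[CP]{CP} L. Candelori, Y. Patel, \emph{Minimal integral models for principal series Weil characters}, arXiv:2110.14556.

\bibitem[CMS]{CMS} G. Cliff, D. McNeilly, F. Szechtman, \emph{Character fields and Schur indices of irreducible Weil characters}, J. Group Theory 7 (2004), 39--64.

\bibitem[CRW]{CRW} G. Cliff, J. Ritter, A. Weiss, \emph{Group representations and integrality}, J. Reine Angew. Math. 426 (1992), 193--202.

\bibitem[CS]{CS} J. H. Conway, N. J. A. Sloane, \emph{Sphere Packings, Lattices and Groups}, 3rd ed., Springer, 1999.

\bibitem[CR]{CR} C. W. Curtis, I. Reiner, \emph{Methods of Representation Theory}, Vols. I and II, Wiley, 1981 and 1987.

\bibitem[GMW]{GMW} P. M. Gilmer, G. Masbaum, P. van Wamelen, \emph{Integral bases for TQFT modules and unimodular representations of mapping class groups}, Comment. Math. Helv. 79 (2004), 260--284.

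\bibitem[Go]{Go} D. Gorenstein, \emph{Finite Groups}, Harper and Row, 1968.

\bibitem[KK]{KK} A. Kawauchi, S. Kojima, \emph{Algebraic classification of linking pairings on 3-manifolds}, Math. Ann. 253 (1980), 29--42.

\bibitem[NW]{NW} A. Nobs, J. Wolfart, \emph{Die irreduziblen Darstellungen der Gruppen $SL_{2}(\Z_{p})$, insbesondere $SL_{2}(\Z_{2})$, II}, Comment. Math. Helv. 51 (1976), 491--526.

\bibitem[Ri]{Ri} U. Riese, \emph{On integral representations for $SL(2,q)$}, J. Algebra 242 (2001), 729--739.

\bibitem[Ro]{Ro} P. Roquette, \emph{Realisierung von Darstellungen endlicher nilpotenter Gruppen}, Arch. Math. 9 (1958), 241--250.

\bibitem[Se]{Se} J.-P. Serre, \emph{Three letters to Walter Feit on group representations and quaternions}, J. Algebra 319 (2008), 549--557.

\bibitem[Str]{Str} F. Str\"omberg, \emph{Weil representations associated with finite quadratic modules}, Math. Z. 275 (2013), 509--527.

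\bibitem[Tr]{Tr} J. Trias, \emph{On the rationality of the Weil representation and the local theta correspondence}, arXiv:2601.16141.

\bibitem[Wa]{Wa} Y. Wang, \emph{On modular group representations associated to $SO(p)_{2}$-TQFTs}, J. Knot Theory Ramifications 28 (2019).

\bibitem[Ze]{Ze} S. Zemel, \emph{Integral bases and invariant vectors for Weil representations}, arXiv:2106.03247.

\end{thebibliography}

\end{document}
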